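\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\pagestyle{headings}

\title[The Gauge Spectral Triple via Parseval's Identity]
{The Gauge Spectral Triple of a Graph $C^*$-Algebra via Parseval's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Pask and Rennie that a
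faithful gauge invariant trace on the $C^*$-algebra of a locally finite graph
with no sources yields a smooth, local, $(1,\infty)$-summable semifinite
spectral triple. The trace property of their weight is obtained by applying
Parseval's identity twice, and summability by counting eigenvalues. The same
count gives the Dixmier trace at every vertex, including those with sinks
downstream. We also compute the index pairing without the local index theorem.

\vspace{3mm}\noindent {\bf Keywords:} Graph $C^*$-algebra, semifinite spectral
triple, Parseval frame, Dixmier trace, Toeplitz index.

\vspace{3mm}\noindent {\bf MSC (2020)} primary: 58B34, 46L87; secondary: 46L51,
46L80
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the main theorem of Pask and Rennie,
\cite[Theorem 5.8]{PRen}, by elementary Hilbert space arguments. That theorem
starts from a graph algebra $A=C^*(E)$ with a faithful gauge invariant trace
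$\tau$. It asserts that the generator $\D$ of the gauge action on $L^2(A,\tau)$
defines a smooth $(1,\infty)$-summable spectral triple, relative to a von
Neumann algebra $\cn$ and a weight $\tilde\tau$ given by an explicit sum over
paths. The main difficulty is to show that $\tilde\tau$ is a trace.

In \cite{PRen} this is done by computing $\tilde\tau$ on rank one endomorphisms
of a $C^*$-module, passing by density to finite corners of $\cn$, and then
taking limits over the corners. The construction is surveyed in \cite{CPR} and
extended to $k$-graphs in \cite{PRS}. Later and more general treatments,
\cite{CNNR,CGRS,GRU}, take the trace from general theory, either as a dual trace
defined by spatial derivatives or as an induced trace in the sense of Laca and
Neshveyev, \cite{LN}. To recover the theorem in this way one extends $\tau$ to a
normal trace, invokes the existence theorem for the dual trace, and identifies
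the result with the sum over paths. Wahl, \cite{W}, works instead with the
crossed product, which gives the same von Neumann algebra when the action is
saturated.

None of these steps is needed. {\bf The vectors which define $\tilde\tau$,
multiplied on the right by an orthonormal basis taken from the fixed point
algebra, satisfy Parseval's identity, and they still do so when the basis is
replaced by its adjoint.} Using one family and then the other gives
$\tilde\tau(T^*T)=\tilde\tau(TT^*)$ for all $T\in\cn$ in one line, Equation
(\ref{flip}). The same vectors are eigenvectors of $\D$, so the summability
statements reduce to sums over $\Z$.

The proof uses no theory of $C^*$-modules, Hilbert algebras or induced traces,
and no result of \cite{PRen}. Apart from basic operator theory, it relies only
on the standard facts recalled in Section \ref{background}. It includes three
points which \cite{PRen} states without a detailed argument: the faithfulness
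of $\tilde\tau$, the locality of the triple, and the fact that
$a(1+\D^2)^{-1/2}$ is not trace class for any $a\neq0$. We also obtain the
Dixmier trace at vertices with sinks downstream.

Several of the ingredients are old. The vectors, and the identity in Lemma
\ref{frame}, come from \cite[Lemma 4.7]{PRen}. The double use of Parseval's
identity is the textbook proof that the operator trace is a trace. Its module
version is familiar for finite von Neumann algebras, see \cite{AP}, and a
similar exchange occurs in the proof of \cite[Theorem 1.1]{LN}. What we add is
the observation that this argument applies directly to the sum over paths, and
the resulting short route to the whole theorem.

Section \ref{background} fixes the definitions. Section \ref{triple} constructs
the triple and identifies its smooth algebra, and Section \ref{trace} proves the
theorem. Section \ref{index}, on which the theorem does not depend, computes the
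pairing with $K_1(A)$.

\section{Background on Graph Algebras and Spectral Triples}\label{background}

\subsection{Graph Algebras and their Traces}

We follow the conventions of \cite{kpr}. {\bf Throughout, $E=(E^0,E^1,r,s)$ is a
countable directed graph which is locally finite and has no sources.} Thus each
vertex emits finitely many edges, and receives a finite nonzero number. Hence
the number $|v|_k$ of paths of length $k$ ending at $v$ is finite and nonzero.
Vertices count as paths of length zero. A sink is a vertex which emits no edges,
and $w$ is downstream from $v$ if some path runs from $v$ to $w$.

The algebra $A=C^*(E)$ is the universal $C^*$-algebra generated by mutually
orthogonal projections $p_v$, $v\in E^0$, and partial isometries $S_e$,
$e\in E^1$, with
$$S_e^*S_e=p_{r(e)},\qquad
p_v=\sum_{s(e)=v}S_eS_e^*\quad\text{if $v$ is not a sink.}$$
Put $S_v=p_v$, and $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ for a path
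$\mu=\mu_1\cdots\mu_k$. For paths of equal length,
$S_\mu^*S_\nu=\delta_{\mu,\nu}p_{r(\mu)}$. The span $A_c$ of the elements
$S_\mu S_\nu^*$ is a dense $*$-subalgebra of $A$. Fix an increasing sequence of
finite sets with union $E^0$, and let $\phi_n$ be the sum of the $p_v$ over the
$n$-th set. Then $\{\phi_n\}$ is an approximate unit for $A$, and
$A_c\subset\bigcup_n\phi_nA\phi_n$.

The gauge action of $S^1$ is given by $\gamma_z(S_e)=zS_e$ and
$\gamma_z(p_v)=p_v$. We say that $a$ has degree $m$ if $\gamma_z(a)=z^ma$ for
all $z$. For instance, $S_\mu S_\nu^*$ has degree $|\mu|-|\nu|$. The degree $m$
part of $a\in A$ is
$$a_m=\int_{S^1}z^{-m}\gamma_z(a)\,dz,$$
where $dz$ is normalised Haar measure, so $\|a_m\|\leq\|a\|$. We write $F$ for
the algebra of elements of degree zero, and $F_c=F\cap A_c$.

A trace on $A$ is an additive, positively homogeneous map
$\tau:A_+\to[0,\infty]$ with $\tau(a^*a)=\tau(aa^*)$. It is semifinite if it is
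finite on a dense subset of $A_+$. {\bf Throughout, $\tau$ is a faithful,
semifinite, norm lower semicontinuous, gauge invariant trace on $A$.}

Such a trace is finite on every projection $p\in A$. Indeed, choose $b\geq0$
with $\tau(b)<\infty$ and $\|p-b\|\leq1/2$. Then $p\leq2pbp$, and
$\tau(pbp)=\tau(b^{1/2}pb^{1/2})\leq\tau(b)$. So $\tau$ defines a bounded
tracial linear functional on each $\phi_nA\phi_n$.

\subsection{Spectral Triples and Summability}

Let $\cn$ be a von Neumann algebra on $\HH$ with a faithful normal semifinite
trace $\tilde\tau$. Let $\K_\cn$ be the norm closed ideal generated by the
projections of finite trace. By \cite[Proposition 2.2]{FK}, the generalised
singular values of $T\in\cn$ are
\begin{equation}\label{singular}
\mu_t(T)=\inf\{s\geq0:\tilde\tau(\chi_{(s,\infty)}(|T|))\leq t\},\qquad t>0.
\end{equation}
The operators $T\in\cn$ for which the function
$$F_T(t)=\frac1{\log(1+t)}\int_0^t\mu_s(T)\,ds$$
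is bounded form an ideal $\LL^{(1,\infty)}\subset\K_\cn$. For $T\geq0$ in this
ideal, a Dixmier trace $\tilde\tau_\omega(T)$ is a generalised limit of $F_T$ at
infinity. It equals the ordinary limit whenever that exists.

\begin{defn}
An odd semifinite spectral triple $(\A,\HH,\D)$ consists of a $*$-algebra
$\A\subset\cn$ and a self-adjoint operator $\D$ affiliated to $\cn$ such that,
for $a\in\A$ and $\lambda\notin\R$, the commutator $d(a)=[\D,a]$ is bounded and
$a(\lambda-\D)^{-1}\in\K_\cn$. It is $QC^\infty$ if $\A$ and $d(\A)$ lie in the
domain of every power of $\delta=[|\D|,\,\cdot\,]$. The seminorms
$\|\delta^nd^i(a)\|$, for $n\geq0$ and $i=0,1$, define the $\delta$-topology.
\end{defn}

For a subalgebra $\mathcal B\subset\A$, let $\Omega^*_\D(\mathcal B)$ be the
algebra generated by $\mathcal B$ and $d(\mathcal B)$.

\begin{defn}\label{local}
Let $\A$ be a Fr\'echet algebra, and $\A_c$ a dense subalgebra in which every
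finite set has a common two-sided unit. The triple is local if $\A$ has an
approximate unit $\{\phi_n\}\subset\A_c$ with
$$\Omega^*_\D(\A_c)=\bigcup_n\{\eta\in\Omega^*_\D(\A):\phi_n\eta=\eta\phi_n=\eta\}.$$
A local triple is $(1,\infty)$-summable if
$a(\lambda-\D)^{-1}\in\LL^{(1,\infty)}$ for all $a\in\A_c$ and $\lambda\notin\R$.
\end{defn}

\section{Constructing the Gauge Spectral Triple}\label{triple}

\subsection{The Hilbert Space}

Let $\HH$ be the completion of $A_c$ for the inner product
$\la b,c\ra=\tau(b^*c)$, with norm $\|\cdot\|_2$. For $a,b\in A_c$, both
$\|ab\|_2$ and $\|ba\|_2$ are at most $\|a\|\,\|b\|_2$. So left multiplication
extends to a representation of $A$ on $\HH$, and by continuity
\begin{equation}\label{norm}
\|ab\|_2^2=\tau(b^*a^*ab)=\tau(abb^*a^*),\qquad a\in A,\ b\in A_c.
\end{equation}
In particular, an element of $A$ which annihilates all the vectors $\phi_n$ is
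zero, and the representation is faithful. Right multiplication by $f\in F_c$
extends to a bounded operator $\rho(f)$, and the trace property gives
$\rho(f)^*=\rho(f^*)$.

By gauge invariance, elements of $A_c$ of different degrees are orthogonal. Let
$\HH_k$ be the closure of those of degree $k$, and $\Phi_k$ the projection onto
$\HH_k$. Then $\HH=\bigoplus_k\HH_k$, and we define the self-adjoint operator
$$\D=\sum_{k\in\Z}k\,\Phi_k,\qquad
\dom\D=\Big\{\xi:\sum_kk^2\|\Phi_k\xi\|_2^2<\infty\Big\}.$$
For $a\in A_c$, and so by continuity for $a\in A$, we have
\begin{equation}\label{shift}
\Phi_{k+m}\,a\,\Phi_k=a_m\Phi_k=\Phi_{k+m}a_m.
\end{equation}

\subsection{The Smooth Algebra}

Put $\|a\|_{(n)}=\sum_m(1+|m|)^n\|a_m\|$, and let $\A$ be the set of $a\in A$ for
which all these norms are finite. By (\ref{shift}), an element of $A$ is
determined by its parts $a_m$. So $\A$ consists of the sums $\sum_ma_m$ of
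rapidly decreasing sequences with $a_m$ of degree $m$, and it is a Fr\'echet
$*$-algebra. Truncating the sum and approximating each term shows that $A_c$ is
dense in $\A$. The next lemma shows that $\A$ is the algebra used in
\cite{PRen}.

\begin{lemma}\label{smooth}
We have $d(\A)\subset\A\subset\bigcap_n\dom\delta^n$, and $\A$ is the completion
of $A_c$ in the $\delta$-topology. The locality condition of Definition
\ref{local} holds with $\A_c=\bigcup_n\phi_n\A\phi_n$.
\end{lemma}

\begin{proof}
Let $h_m(k)=|k+m|-|k|$, so that $|h_m|\leq|m|$. A bounded operator $T$ which maps
each $\HH_k$ into $\HH_{k+m}$ preserves $\dom\D$, and satisfies $[\D,T]=mT$ and
$[|\D|,T]=Th_m(\D)$. Since $\D$ and $|\D|$ are closed, we may sum over $m$. For
$a\in\A$ this gives the norm convergent series
$$d(a)=\sum_mm\,a_m\in\A,\qquad \delta^n(a)=\sum_ma_mh_m(\D)^n.$$
Hence $\|\delta^nd^i(a)\|\leq\|a\|_{(n+i)}$.

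In the other direction, $\Phi_m\delta^n(a)\Phi_0=|m|^na_m\Phi_0$. The
representation of $F$ on $\HH_0$ is faithful, because $\HH_0$ contains every
$\phi_j$. Therefore $\|a_m\Phi_0\|^2=\|a_m^*a_m\Phi_0\|=\|a_m\|^2$, and so
$|m|^n\|a_m\|\leq\|\delta^n(a)\|$. As $\sum_{m\neq0}m^{-2}<4$, it follows that
$$\|a\|_{(n)}\leq\|a\|+2^{n+2}\|\delta^{n+2}(a)\|.$$
Thus the topology of $\A$ is the $\delta$-topology.

Finally, $\phi_n$ has degree zero. By dominated convergence in the sums over
$m$, the sequence $\{\phi_n\}$ is an approximate unit for $\A$, and $\A_c$ is
dense. Also $d(\phi_na\phi_n)=\phi_nd(a)\phi_n$. So $\Omega^*_\D(\A)=\A$ and
$\Omega^*_\D(\A_c)=\A_c$, and the locality condition is just the definition of
$\A_c$.
\end{proof}

{\bf Remark} The algebra $\A_c$ contains $A_c$, so summability for $\A_c$
includes summability for $A_c$. The enlargement is forced by Definition
\ref{local}. For one vertex and one edge, $A_c$ is the algebra of trigonometric
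polynomials, while $\phi_n\A\phi_n=C^\infty(S^1)$.

\section{The Trace and the Summability Theorem}\label{trace}

We keep the standing assumptions on $E$ and $\tau$. The von Neumann algebra
$\cn$ and the weight $\tilde\tau$ are those of \cite{PRen}, and are recalled
just after the statement. For $v\in E^0$, put
$$\sigma(v)=\sum_{s(\mu)=v,\ r(\mu)\text{ a sink}}\tau(p_{r(\mu)}),$$
where the sum runs over paths of all lengths.

\begin{thm}\label{main}
The weight $\tilde\tau$ is a faithful normal semifinite trace on $\cn$. Relative
to $(\cn,\tilde\tau)$, the triple $(\A,\HH,\D)$ is an odd semifinite spectral
triple which is $QC^\infty$, local and $(1,\infty)$-summable. No nonzero
$a\in A$ makes $a(1+\D^2)^{-1/2}$ trace class. For every vertex $v$ and every
Dixmier trace,
$$\tilde\tau_\omega\big(p_v(1+\D^2)^{-1/2}\big)=2\tau(p_v)-\sigma(v).$$
In particular, the value is $2\tau(p_v)$ when no sink is downstream from $v$.
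\end{thm}

For $v\in E^0$ and $k\in\Z$, define a finite set of degree $k$ elements of
$p_vA_c$ by
$$\Xi_{v,k}=\begin{cases}
\{S_\mu:\ |\mu|=k,\ s(\mu)=v\}, & k\geq0,\\[2pt]
\{|v|_{-k}^{-1/2}S_\mu^*:\ |\mu|=-k,\ r(\mu)=v\}, & k<0.
\end{cases}$$
These sets are disjoint. Let $\Xi_k=\bigcup_v\Xi_{v,k}$ and $\Xi=\bigcup_k\Xi_k$.

\begin{defn}
Let $\cn$ be the bicommutant of the operators $b\,\Phi_0\,c^*$, $b,c\in A_c$. For
$T\in\cn_+$, let
$$\tilde\tau(T)=\sum_{x\in\Xi}\la x,Tx\ra.$$
\end{defn}

The operator $b\Phi_0c^*$ is the rank one endomorphism $\Theta^R_{b,c}$ of
\cite{PRen}. Grouping the terms of the sum by paths gives the formula of
\cite[Definition 5.10]{PRen}.

\subsection{The Trace Property}

Put $q_{v,k}=\sum_{x\in\Xi_{v,k}}xx^*$. Since $S_\mu^*S_\mu=p_{r(\mu)}$, we have
\begin{equation}\label{q}
q_{v,k}=p_v\quad(k\leq0),\qquad
q_{v,k}=\sum_{|\mu|=k,\ s(\mu)=v}S_\mu S_\mu^*\quad(k\geq0).
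\end{equation}

\begin{lemma}\label{frame}
For all $v$ and $k$ we have $\sum_{x\in\Xi_{v,k}}x\Phi_0x^*=p_v\Phi_k$.
Consequently $A\subset\cn$ and $\D$ is affiliated to $\cn$. Moreover, if
$\{f_j\}\subset F_c$ is an orthonormal basis of $\HH_0$, then
\begin{equation}\label{parseval}
\|\xi\|_2^2=\sum_{x\in\Xi}\sum_j|\la xf_j,\xi\ra|^2,\qquad\xi\in\HH.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{shift}), the first sum equals $q_{v,k}\Phi_k$. For $k\leq0$ this is
$p_v\Phi_k$ by (\ref{q}). For $k>0$, the space $\HH_k$ is spanned by vectors
$S_\alpha S_\beta^*$ with $|\alpha|\geq k$, and $q_{v,k}S_\alpha=p_vS_\alpha$ for
such $\alpha$. This proves the identity.

It follows that $p_v\Phi_k$ and $ap_v\Phi_k$ lie in $\cn$ for $a\in A_c$. The
$p_v\Phi_k$ are mutually orthogonal projections with sum $1$, so $\cn$ contains
every $\Phi_k$ and all of $A$. Summing the identity over $v$ and $k$ gives
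$\|\xi\|_2^2=\sum_{x\in\Xi}\|\Phi_0x^*\xi\|_2^2$. Expanding each $\Phi_0x^*\xi$
in the basis $\{f_j\}$ gives (\ref{parseval}).
\end{proof}

\begin{prop}\label{istrace}
The weight $\tilde\tau$ is a faithful normal semifinite trace on $\cn$, and
$\tilde\tau(p_v\Phi_k)=\tau(q_{v,k})$.
\end{prop}

\begin{proof}
Being a sum of positive vector functionals, $\tilde\tau$ is a normal weight. By
the Gram--Schmidt process, $\HH_0$ has an orthonormal basis
$\{f_j\}\subset F_c$. Since $f\mapsto f^*$ is an antilinear $\|\cdot\|_2$-isometry
of $F_c$ onto itself, $\{f_j^*\}$ is another such basis.

For $f\in F_c$, the operator $\rho(f)$ commutes with $A$ and $\Phi_0$, and hence
with $\cn$. So for $T\in\cn$ and $x,y\in\Xi$,
$$\la yf,Tx\ra=\la y,\rho(f^*)Tx\ra=\la T^*y,xf^*\ra.$$
Now apply (\ref{parseval}), first with $\{f_j\}$ and then with $\{f_j^*\}$:
\begin{equation}\label{flip}
\sum_x\|Tx\|_2^2=\sum_{x,y,j}|\la yf_j,Tx\ra|^2
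=\sum_{x,y,j}|\la T^*y,xf_j^*\ra|^2=\sum_y\|T^*y\|_2^2.
\end{equation}
All terms are nonnegative, so the order of summation is immaterial. This says
that $\tilde\tau(T^*T)=\tilde\tau(TT^*)$.

If $\tilde\tau(T^*T)=0$, then $T(xf_j)=\rho(f_j)Tx=0$ for all $x$ and $j$. The
vectors $xf_j$ have dense span by (\ref{parseval}), so $T=0$.

The projection $p_v\Phi_k$ fixes the elements of $\Xi_{v,k}$ and annihilates the
rest of $\Xi$. Its trace is therefore
$\sum_{x\in\Xi_{v,k}}\tau(x^*x)=\tau(q_{v,k})<\infty$. Finite sums $e$ of these
projections increase to $1$. For $T\geq0$, the operators $T^{1/2}eT^{1/2}$
increase to $T$ and have trace $\tilde\tau(eTe)\leq\|T\|\tilde\tau(e)<\infty$. So
$\tilde\tau$ is semifinite.
\end{proof}

\subsection{Counting Eigenvalues}

Write $R=(1+\D^2)^{-1/2}$.

\begin{lemma}\label{negative}
For $a\in A$ and $k\leq0$,
$$\tilde\tau(\Phi_ka^*a\Phi_k)=\sum_{x\in\Xi_k}\|ax\|_2^2=\tau(a^*a).$$
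\end{lemma}

\begin{proof}
The first equality is the definition of $\tilde\tau$. By (\ref{norm}) and
(\ref{q}), the sum equals $\sum_v\tau(ap_va^*)=\lim_n\tau(a\phi_na^*)$. This
limit is $\tau(aa^*)$ by lower semicontinuity.
\end{proof}

\begin{prop}\label{weyl}
For every vertex $v$ we have $\lim_{t\to\infty}t\,\mu_t(p_vR)=2\tau(p_v)-\sigma(v)$.
\end{prop}

\begin{proof}
The Cuntz--Krieger relations give
$S_\mu S_\mu^*=\sum_{s(e)=r(\mu)}S_{\mu e}S_{\mu e}^*$ unless $r(\mu)$ is a
sink. So for $k\geq0$,
$$q_{v,k}-q_{v,k+1}=\sum_{|\mu|=k,\ s(\mu)=v,\ r(\mu)\text{ a sink}}S_\mu S_\mu^*.$$
Thus $\tau(q_{v,k})$ equals $\tau(p_v)$ for $k\leq0$, and decreases to
$\tau(p_v)-\sigma(v)\geq0$ as $k\to+\infty$. Put $c=2\tau(p_v)-\sigma(v)>0$.

Since $p_vR=\sum_k(1+k^2)^{-1/2}p_v\Phi_k$, Proposition \ref{istrace} gives, for
$s>0$,
$$N(s):=\tilde\tau(\chi_{(s,\infty)}(p_vR))=\sum_{1+k^2<s^{-2}}\tau(q_{v,k}).$$
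As $s\to0$, the numbers of positive and of negative indices in this sum are both
asymptotic to $1/s$. Taking Ces\`aro means, $sN(s)\to c$. So if $0<c'<c<c''$,
then $N(c''/t)<t<N(c'/t)$ for large $t$. By (\ref{singular}),
$c'\leq t\mu_t(p_vR)\leq c''$ for such $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement about $\tilde\tau$ is Proposition \ref{istrace}. By Lemma
\ref{frame}, $\A\subset\cn$ and $\D$ is affiliated to $\cn$. Lemma \ref{smooth}
gives the boundedness of commutators, the $QC^\infty$ condition and locality.

By Proposition \ref{weyl} and the bound $\mu_t(p_vR)\leq1$, the function
$F_{p_vR}$ is bounded and tends to $2\tau(p_v)-\sigma(v)$. So
$p_vR\in\LL^{(1,\infty)}$, with the stated Dixmier trace. Hence
$a\phi_nR\in\LL^{(1,\infty)}$ for all $a\in A$ and all $n$. This shows that
$aR\in\LL^{(1,\infty)}$ for $a\in\A_c$, and, on letting $n\to\infty$, that
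$aR\in\K_\cn$ for $a\in A$. The same holds with $(\lambda-\D)^{-1}$ in place of
$R$, since the resolvent is $R$ times a bounded function of $\D$.

Finally, let $0\neq a\in A$. Then $\tau(a^*a)>0$, and Lemma \ref{negative} gives
\begin{align*}
\tilde\tau(aRa^*)=\tilde\tau(R^{1/2}a^*aR^{1/2})
&=\sum_k(1+k^2)^{-1/2}\sum_{x\in\Xi_k}\|ax\|_2^2\\
&\geq\tau(a^*a)\sum_{k\leq0}(1+k^2)^{-1/2}=\infty.
\end{align*}
The trace class operators form an ideal, so $aR$ is not one of them.
\end{proof}

\section{Computing the Index Pairing}\label{index}

Let $P=\sum_{k\geq0}\Phi_k$. The pairing of the triple with the class of a
unitary $u$ is the semifinite index of the Toeplitz operator $PuP$ on $P\HH$,
$$\la[u],(\A,\HH,\D)\ra=\tilde\tau(\ker PuP)-\tilde\tau(\operatorname{coker}PuP).$$
This is also the spectral flow from $\D$ to $u\D u^*$; see \cite{CPRS2}. For
matrices over $A$ we tensor both traces with the matrix trace, and Lemma
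\ref{negative} applies entry by entry.

The algebra $\A$ consists of the smooth elements for $\gamma$, so it is stable
under the holomorphic functional calculus. Hence each class in $K_1(A)$ contains
a unitary in some $1+M_l(\A_c)$, namely the unitary part of a close
approximation from $1+M_l(A_c)$.

In \cite{PRen} the pairing is evaluated by the local index theorem. Here we use
the classical computation of a Toeplitz index from Fourier coefficients.
Formulas of the following type are due to Lesch, \cite{Le}, and Phillips and
Raeburn, \cite{PhR}, for flows, and to Wahl, \cite{W}, for compact Lie groups.

\begin{prop}\label{indexformula}
For every unitary $u\in1+M_l(\A_c)$,
$$\la[u],(\A,\HH,\D)\ra=-\sum_{m\neq0}m\,\tau(u_mu_m^*)=\tau(u[\D,u^*]).$$
\end{prop}

\begin{proof}
Choose $n$ with $u-1\in M_l(\phi_n\A\phi_n)$. For $m\neq0$ we have
$\tau(u_mu_m^*)\leq l\,\tau(\phi_n)\|u_m\|^2$, so the series converges
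absolutely. The second equality follows from $[\D,u^*]=-\sum_mm\,u_m^*$ and
gauge invariance.

Let $T=PuP$, so that $P-T^*T=Pu^*(1-P)uP$. Decomposing by degree, and then using
the trace property and (\ref{shift}), we find
\begin{align*}
\tilde\tau(P-T^*T)&=\sum_{k\geq0}\ \sum_{m<-k}\tilde\tau(\Phi_ku_m^*u_m\Phi_k)\\
&=\sum_{k\geq0}\ \sum_{m<-k}\tilde\tau(\Phi_{k+m}u_mu_m^*\Phi_{k+m})
=\sum_{m<0}|m|\,\tau(u_mu_m^*).
\end{align*}
The last step is Lemma \ref{negative}, which applies because $k+m<0$. Replacing
$u$ by $u^*$ gives $\tilde\tau(P-TT^*)=\sum_{m>0}m\,\tau(u_mu_m^*)$.

Let $T=V|T|$ be the polar decomposition, and put $G=V^*V-T^*T\geq0$. Then
$$P-T^*T=(P-V^*V)+G,\qquad P-TT^*=(P-VV^*)+VGV^*.$$
All the terms have finite trace, and $\tilde\tau(VGV^*)=\tilde\tau(G)$. The
bracketed terms are the kernel and cokernel projections of $T$. So the index is
$\tilde\tau(P-T^*T)-\tilde\tau(P-TT^*)$, as required.
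\end{proof}

We recover the values found in \cite[Proposition 6.4]{PRen}.

\begin{cor}\label{loops}
Let $e_1\cdots e_n$ be a loop through distinct vertices $v_i=s(e_i)$. Put
$S=\sum_iS_{e_i}$ and $p=\sum_ip_{v_i}$. Then $u=1-p+S$ is unitary, and
$$\la[u],(\A,\HH,\D)\ra=-\tau(p)=-n\,\tau(p_{v_1}).$$
\end{cor}

\begin{proof}
With indices modulo $n$, we have
$\tau(p_{v_i})\geq\tau(S_{e_i}S_{e_i}^*)=\tau(p_{v_{i+1}})$. So all these numbers
are equal, and faithfulness gives $S_{e_i}S_{e_i}^*=p_{v_i}$. Hence
$S^*S=SS^*=p$, and $u$ is unitary. Its only part of nonzero degree is $u_1=S$,
so Proposition \ref{indexformula} gives the result.
\end{proof}

{\bf Remark} For this unitary, $PuP=uP$ and $uPu^*=P-p\Phi_0$. Both identities
use only (\ref{shift}), so they also hold on the $C^*$-$F$-module of
\cite{PRen}. There $PuP$ is an isometry with cokernel $pF$, so the
$K_0(F)$-valued index is $-[p]$, and its trace is the number in Corollary
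\ref{loops}. The comparison of the two pairings in \cite[Proposition 6.5]{PRen}
then follows from the fact that loops generate $K_1(A)$, which we do not
reprove. A general comparison theorem is given in \cite{KNR}.

\end{document}
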